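\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\kro}[1]{\left(\frac{\Delta}{#1}\right)}

\begin{document}

\title[Modularity of twisted traces]{A short proof of the modularity of twisted
traces of harmonic Maa\ss{} forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
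Alfes showed that the twisted traces of singular moduli of a harmonic weak
Maa\ss{} form of weight $-2k$ are the coefficients of a form of weight $3/2+k$
for even $k$, and of weight $1/2-k$ for odd $k$. She also related the weak
holomorphicity of the second form to a central $L$-value. We give a short proof
that treats both weights together. It rests on one differential identity for
the derivatives of a Gaussian, and it uses no Poincar\'e series, no Whittaker
functions and no formula of Waldspurger type. The $L$-value criterion needs a
correction in general, and we prove a version that holds for every input.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

The values of modular functions at CM points are known as singular moduli.
Zagier \cite{Z} discovered that the traces of the singular moduli of the
$j$-function have a generating series which is a weakly holomorphic modular
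form of weight $3/2$. Extending \cite{F}, Bruinier and Funke \cite{BF2}
explained this by integrating against the theta function of Kudla and Millson
\cite{KM}. Alfes and Ehlen \cite{AE} added twists to this construction, and
Bruinier and Ono \cite{BO2} treated input of weight $-2$. Alfes
\cite[Theorem 1.1]{A} then covered all weights $-2k$ and all twists. The purpose
of this note is to give a short proof of her theorem.

We first fix notation. Let $N$ be square-free, $\G=\G_0(N)$, and $k\geq 0$ an
integer. Let $\Delta$ be a fundamental discriminant, possibly $1$, and let
$r^2\equiv\Delta\pmod{4N}$. We write $H^+_{-2k}(N)$ for the space of harmonic
weak Maa\ss{} forms of weight $-2k$ for $\G$ which, at each cusp, differ from a
polynomial in $q^{-1}$ by a decaying function. With the operators
\[
R_\kappa=2i\frac{\partial}{\partial z}+\frac{\kappa}{y},\qquad
L=-2iy^2\frac{\partial}{\partial\bar z},\qquad
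\xi_\kappa F=y^{\kappa-2}\,\overline{LF}\qquad(z=x+iy),
\]
each $f\in H^+_{-2k}(N)$ gives a $\G$-invariant function
$\partial f=R_{-2}\circ\cdots\circ R_{-2k}f$ and a cusp form $\xi_{-2k}f$ of
weight $2k+2$.

Let $\cQ$ be the set of integral binary quadratic forms $Q=[A,B,C]$ with
$N\mid A$, and $\cQ_D$ the subset of discriminant $D$. If $D<0$, then $Q$ is
positive or negative definite and has a root $\alpha_Q\in\h$. For
$h\in\Z/2N\Z$ and $d>0$ with $d\equiv-\sgn(\Delta)h^2\pmod{4N}$, the twisted
trace is
\[
\mt_{\Delta,r}(f;d,h)=
\sum_{\substack{Q\in\G\backslash\cQ_{-d|\Delta|}\\ B\equiv rh\ (2N)}}
\frac{\chi_\Delta(Q)}{|\overline{\G}_Q|}\,\partial f(\alpha_Q).
\]
Here $\overline{\G}_Q$ is the stabilizer of $Q$ in $\G/\{\pm1\}$. The genus
character $\chi_\Delta$ and the Weil representation $\widetilde\rho$ are
recalled in Section \ref{sec:prelim}. The $(d,h)$-th coefficient of a vector
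valued form is the coefficient of $e(d\tau/4N)\e_h$ in its holomorphic part,
where $e(s)=e^{2\pi is}$.

For $\nu\mid N$ let $W_\nu$ be the Atkin--Lehner involution. For a cusp form
$g=\sum b_g(n)e(nz)$ of weight $2k+2$ and $m\geq1$ we define, by analytic
continuation,
\[
\cL_m(g)=\sum_{n\geq1}\kro{n}b_g(mn)\,n^{-s}\Big|_{s=k+1}.
\]
Thus $\cL_1(g)$ is the central value $L(g,\Delta,k+1)$.

\begin{theorem}\label{thm:main}
Let $f\in H^+_{-2k}(N)$ and $g=\xi_{-2k}f$.
\begin{enumerate}
\item Let $k$ be even. If $k=0$ and $\Delta=1$, assume that the constant terms
of $f$ vanish at all cusps. Then the numbers
\[
(-4\pi d)^{k/2}\,\mt_{\Delta,r}(f;d,h)
\]
are the $(d,h)$-th coefficients of a weakly holomorphic modular form of weight
$3/2+k$ for $\widetilde\rho$.

\item Let $k$ be odd. Then the numbers
\[
\left(\frac1{4\pi d}\right)^{(k+1)/2}\,
\prod_{j=0}^{(k-1)/2}\left(\frac k2+j\right)\left(j-\frac{k+1}2\right)
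\mt_{\Delta,r}(f;d,h)
\]
are the $(d,h)$-th coefficients of a harmonic weak Maa\ss{} form $\Lambda$ of
weight $1/2-k$ for $\widetilde\rho$.

\item The form $\Lambda$ is weakly holomorphic if and only if
\begin{equation}\label{eq:crit}
\sum_{\nu'\mid(N,\Delta m)}\cL_m(g|W_\nu W_{\nu'})=0
\qquad\text{for all $m\geq1$ and all $\nu\mid N$.}
\end{equation}
This holds if $f$ is weakly holomorphic. If $g$ is a newform with
$g|W_\nu=\varepsilon_\nu g$, then \eqref{eq:crit} is equivalent to
\[
L(g,\Delta,k+1)\prod_{\ell\mid(N,\Delta),\ \ell\text{ prime}}(1+\varepsilon_\ell)=0,
\]
and so to $L(g,\Delta,k+1)=0$ when $(N,\Delta)=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1) and (2) are as in \cite[Theorem 1.1]{A}. The hypothesis for $k=0$ is
imposed there in the remark after Corollary 4.4, and we need it only for
$\Delta=1$. In place of (3), it is asserted in \cite{A} that $\Lambda$ is weakly
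holomorphic exactly when $g=0$ or $L(g,\Delta,k+1)=0$. For $(N,\Delta)=1$, part
(3) proves that this condition is necessary for every $f$, and sufficient when
$g$ is a newform. Without such hypotheses both implications are false, as we
show in Section \ref{sec:ex}.
\end{remark}

The proof in \cite{A} lifts Poincar\'e series to Poincar\'e series. It finds the
coefficients from spherical functions, tables of Laplace transforms and
recurrences for Whittaker functions. For the $L$-value it uses the adjointness
of the Shimura and Shintani lifts and the Waldspurger type formula of Gross,
Kohnen and Zagier \cite{GKZ}. In level one and for $k>0$ one can also compare
coefficients of Poincar\'e series \cite{DJ,BGK}, and the $L$-value then enters
through Waldspurger's theorem. The closest earlier work is that of Alfes-Neumann
and Schwagenscheidt \cite{AS} on weight $1/2-k$, which extends \cite{AGOR}. They
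compare two theta lifts, compute the full Fourier expansion, and obtain the
criterion for newforms by the method of \cite{A}.

We integrate $f$ against a theta function formed from the $a$-th derivative of
a Gaussian. The proof has three steps.
\begin{itemize}
\item The lowering operator in $\tau$ takes the kernel to an exact form in $z$,
up to a term with the factor $(a-1)(2k+2-a)$. The two roots give the two
weights, and Stokes' theorem gives the image of the lift under $\xi$.
\item The principal part of the lift is supported on square discriminants, by a
trivial estimate. Pairing $\xi\Lambda$ with itself shows that it vanishes once
its coefficients of square discriminant do. These are the sums \eqref{eq:crit}.
\item A coefficient of positive index is now known to be independent of
$\Im\tau$. We let $\Im\tau\to\infty$, and the kernel concentrates at the CM
points.
\end{itemize}
The principal part and the constant term of the lift are never computed.

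Several ingredients are due to others. For odd $k$ our integral is the Millson
lift of \cite{AS}. The case $a=1$ of the differential identity and the resulting
link with Shintani's lift \cite{S} can be found there. The case $(a,k)=(2,0)$
is in \cite[Theorem 4.4]{BF1}. Related identities, and the localization of such
kernels on special cycles, belong to the theory of Kudla, Millson and Funke
\cite{KM,FM}. The pairing with principal parts is applied to these lifts in
\cite{BO2,A}, and cycle integrals of square discriminant are expressed by
$L$-values in \cite{KZ,GKZ}. What we add is the common identity for both weights
and the shortcuts in the second and third steps.

Section \ref{sec:prelim} contains the background. Apart from standard facts,
the proof quotes three results, labelled (A), (B) and (C) there. They are an
instance of Poisson summation, an instance of Stokes' theorem and a finite Gauss
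sum, and none of them involves traces or $L$-values. The kernels are studied in
Section \ref{sec:theta}, and Theorem \ref{thm:main} is proved in Section
\ref{sec:lift}. Section \ref{sec:ex} gives the two counterexamples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\tau=u+iv\in\h$, $d\mu=y^{-2}dx\,dy$, and
\[
M=4N|\Delta|,\qquad t=4\pi v/M .
\]
The letters $c$ and $\epsilon$ denote positive constants which may change from
line to line.

\subsection{Quadratic forms and cusps}
For $Q=[A,B,C]$ of discriminant $D$ we put
\[
Q(z)=Az^2+Bz+C,\qquad p=p_Q(z)=\frac{A|z|^2+Bx+C}{y},\qquad
\omega=\omega_Q(z)=\frac{\overline{Q(z)}}{y^2}.
\]
For $\gamma\in\SL_2(\R)$ we have $p_Q|_0\gamma=p_{Q\circ\gamma}$ and
$\omega_Q|_2\gamma=\omega_{Q\circ\gamma}$. Expanding gives
\begin{equation}\label{eq:norm}
Q(z)\,\omega=y^2|\omega|^2=p^2+D,\qquad
2p^2+D=2A^2y^2+(2Ax+B)^2+\frac{2Q(x)^2}{y^2}.
\end{equation}

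We scale the $W_\nu$ to lie in $\SL_2(\R)$. They normalize $\G$ and form a group
of exponent at most $2$ modulo $\G$. Since $N$ is square-free, the points
$W_\nu\infty$ represent each cusp of $Y=\G\backslash\h$ exactly once. For
$T\geq1$ let $Y_T$ be $Y$ with the images of the sets $W_\nu\{y>T\}$ removed.

\subsection{The Weil representation and vector valued forms}
The representation $\rho$ of $\mathrm{Mp}_2(\Z)$ on $\C[\Z/2N\Z]$ is given on
the usual generators by
\[
\rho(T)\e_h=e\Big(\frac{-h^2}{4N}\Big)\e_h,\qquad
\rho(S)\e_h=\frac{e(1/8)}{\sqrt{2N}}\sum_{h'}e\Big(\frac{hh'}{2N}\Big)\e_{h'}.
\]
We put $\widetilde\rho=\rho$ for $\Delta>0$ and $\widetilde\rho=\bar\rho$ for
$\Delta<0$. We use the following two results.

\medskip\noindent
\textbf{(A)} \cite[Theorem 4.1]{B}. Let $K$ be an even lattice with dual $K'$,
whose quadratic form is $(x_1^2-x_2^2-x_3^2)/2$ in suitable real coordinates.
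Let $P$ be a polynomial, homogeneous of degree $a$ in $x_1$ and of degree $j$ in
$(x_2,x_3)$, and let $\nabla^2$ be the Euclidean Laplacian. Then
\[
v^{j+1}\sum_{\lambda=(x_1,x_2,x_3)\in K'}\big(e^{-\nabla^2/8\pi v}P\big)(\lambda)\,
e\Big(\frac{x_1^2}2\tau-\frac{x_2^2+x_3^2}2\bar\tau\Big)\e_{\lambda+K}
\]
transforms with weight $a-j-1/2$ for the Weil representation of $K$.

\medskip\noindent
\textbf{(B)} \cite[Section 3 and Proposition 3.5]{BF1}. Let $F$ be smooth of
weight $\kappa<0$ for $\widetilde\rho$, with $F=O(e^{cv})$ as $v\to\infty$.
Suppose that $\xi_\kappa F=\sum b(d,h)e(d\tau/4N)\e_h$ is a cusp form. Then $F$
is a harmonic weak Maa\ss{} form, and we write $F\in H^+_{\kappa,\widetilde\rho}$.
It is the sum of a holomorphic part
$\sum_h\sum_{d\gg-\infty}c^+(d,h)e(d\tau/4N)\e_h$ and an exponentially decaying
part supported on $d<0$. The Petersson norm of $\xi_\kappa F$ is given by
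\begin{equation}\label{eq:pair}
\|\xi_\kappa F\|^2=\sum_h\sum_{d>0}c^+(-d,h)\,b(d,h).
\end{equation}

\subsection{Twisting}
Let $Q=[NA',B,C]\in\cQ_D$. Suppose that $\Delta\mid D$, that $D/\Delta$ is a
square modulo $4N$, and that $(A',B,C,\Delta)=1$. Then $\chi_\Delta(Q)=\kro{n}$
for any $n$ prime to $\Delta$ which is represented by a form $[N_1A',B,N_2C]$
with $N=N_1N_2$ and $N_i>0$. Otherwise $\chi_\Delta(Q)=0$. This function is
invariant under $\G$ and the $W_\nu$ \cite[Section I.2]{GKZ}. For
$h\in\Z/2N\Z$ put
\[
\chi_h(Q)=\begin{cases}
\chi_\Delta(Q)&\text{if $B\equiv rh\ (2N)$ and $D\equiv\Delta h^2\ (M)$,}\\
0&\text{otherwise.}\end{cases}
\]
The group $\G$ fixes $B$ modulo $2N$. The involution $W_\nu$ multiplies it by
the class $w_\nu$ with $w_\nu\equiv-1\ (2\nu)$ and $w_\nu\equiv1\ (2N/\nu)$. So
$\chi_h$ is $\G$-invariant, and
\begin{equation}\label{eq:AL}
\chi_h(Q\circ W_\nu)=\chi_{w_\nu h}(Q).
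\end{equation}

We also have
\begin{equation}\label{eq:chi0}
\chi_h([0,B,C])=\begin{cases}
\kro{C}&\text{if $B=\Delta m$ with $m\in\Z$ and $h\equiv rm\ (2N)$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the congruences defining $\chi_h$ give $B^2/\Delta\equiv0,1\pmod 4$, so
$B=\Delta m$ because $\Delta$ is fundamental. For $h'=h-rm$ they then say that
$2N\mid rh'$ and $4N\mid h'^2$. As $N$ is square-free, this means $2N\mid h'$.

The lattice $K=\{\Delta Q:Q\in\cQ,\ 2N\mid B\}$ with the quadratic form $-D/M$
is even, and its dual is $\cQ$. The next result evaluates a finite Gauss sum and
is trivial for $\Delta=1$.

\medskip\noindent
\textbf{(C)} \cite[Proposition 4.2]{BO1}, in the form given in
\cite[Section 3]{AE}. The functions $\chi_h$ are defined on $\cQ/K$, and
$\e_{Q+K}\mapsto\sum_h\chi_h(Q)\e_h$ intertwines the Weil representation of $K$
with $\widetilde\rho$.

\medskip
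We write $G(n)=\sum_{C\bmod\Delta}\kro{C}e(nC/|\Delta|)$ for the classical Gauss
sum. It equals $\kro{n}G(1)$, and $G(1)\neq0$.

\subsection{Differential operators}
The operators $R$ and $L$ raise and lower the weight by $2$ and obey the product
rule. We omit the weight from $R$. With $p$ of weight $0$ and $\omega$ of weight
$2$, direct differentiation gives
\begin{equation}\label{eq:rules}
Rp=-\omega,\qquad R\omega=0,\qquad Lp=-Q(z),\qquad L\omega=-2p.
\end{equation}
Both operators can be integrated by parts, since
\begin{equation}\label{eq:exact}
(LF)\,d\mu=-d(F\,dz),\qquad (R_{-2}F)\,d\mu=-d(y^{-2}F\,d\bar z).
\end{equation}
We write $L_\tau$ for the lowering operator in $\tau$.

\section{Theta functions}\label{sec:theta}

Let $E=e^{-t(p^2+D)}$, and let $E^{(a)}$ be its $a$-th derivative with respect
to $p$. For integers $a,j\geq0$ we define
\[
\varphi_{a,j}(Q)=t^{j+1-a}\,\omega^jE^{(a)}\,e(-D\tau/M),\qquad
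\Theta_{a,j}(\tau,z)=\sum_h\sum_{Q\in\cQ}\chi_h(Q)\,\varphi_{a,j}(Q)\,\e_h .
\]
Up to normalization, $\Theta_{2,0}$, $\Theta_{1,k}$ and $\Theta_{0,k+1}$ are the
Kudla--Millson, Millson and Shintani theta functions.

\begin{proposition}\label{prop:trans}
The function $\Theta_{a,j}$ has weight $2j$ for $\G$ in $z$, and the $W_\nu$
permute its components. It has weight $a-j-1/2$ for $\widetilde\rho$ in $\tau$.
\end{proposition}

\begin{proof}
The statements in $z$ follow from the invariance of $\chi_h$ and \eqref{eq:AL}.
For $\tau$ we apply (A) with $x_1=\sqrt{2/M}\,p$, $x_2+ix_3=\sqrt{2/M}\,y\omega$
and $P=p^a\omega^j$. Since $\omega^j$ is a harmonic polynomial,
\[
e^{-\nabla^2/8\pi v}P=\omega^j\,e^{-\partial_p^2/4t}p^a
=(-2t)^{-a}\,\omega^jE^{(a)}/E
\]
by Rodrigues' formula for the Hermite polynomials. The exponential in (A) is
$E\,e(-D\tau/M)$. So the series in (A) is a constant multiple of
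$\sum_Q\varphi_{a,j}(Q)\e_{Q+K}$, and (C) completes the proof.
\end{proof}

The second identity below is the heart of the argument.

\begin{proposition}\label{prop:diff}
We have $R\varphi_{a,j}=-\varphi_{a+1,j+1}$. For $a\geq1$,
\begin{equation}\label{eq:key}
\frac{4\pi}{M}L_\tau\varphi_{a,k}
=L\varphi_{a-1,k+1}-(a-1)(2k+2-a)\,\varphi_{a-2,k},
\end{equation}
where the last term is absent if $a=1$.
\end{proposition}

\begin{proof}
The first identity is immediate from \eqref{eq:rules}. In \eqref{eq:key} we drop
the common factor $t^{k+3-a}\omega^ke(-D\tau/M)$. Then $\varphi_{a-2,k}$ becomes
$E^{(a-2)}$. By \eqref{eq:rules} and \eqref{eq:norm}, $L\varphi_{a-1,k+1}$
becomes
\[
-2(k+1)pE^{(a-1)}-(p^2+D)E^{(a)}.
\]
The operator $\frac{4\pi}ML_\tau$ kills $e(-D\tau/M)$ and acts on the other
factors as $t^2\partial_t$. Since $\partial_tE=-(p^2+D)E$, the left side of
\eqref{eq:key} becomes
\[
(k+1-a)\,t^{-1}E^{(a)}-(p^2+D)E^{(a)}-2apE^{(a-1)}-a(a-1)E^{(a-2)}.
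\]
Now insert $t^{-1}E^{(a)}=-2pE^{(a-1)}-2(a-1)E^{(a-2)}$, which follows from
$E'=-2tpE$.
\end{proof}

We also need the growth at the cusps. By Proposition \ref{prop:trans} it is
enough to consider $\infty$.

\begin{lemma}\label{lem:growth}
Let $v$ and $y$ be bounded below by positive constants.
\begin{enumerate}
\item The sum of $|\varphi_{a,j}(Q)|$ over $Q\in\cQ$ is $O(v^cy)$. The forms
with $A\neq0$ contribute $O(v^ce^{-\epsilon y^2})$.
\item There is a smooth function $\vartheta_{a,j}(\tau)=O(v^c)$ such that
\[
\Theta_{a,j}(\tau,z)=y^{1-j}\vartheta_{a,j}(\tau)+O(v^ce^{-\epsilon y^2/v}).
\]
Each $\tau$-derivative of the error satisfies a bound of the same shape. If
$a>j$ or $\Delta\neq1$, then $\vartheta_{a,j}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|E\,e(-D\tau/M)|=e^{-t(2p^2+D)/2}$ and $2p^2+D=p^2+y^2|\omega|^2$.
Hence $\varphi_{a,j}(Q)\ll v^ce^{-\epsilon(2p^2+D)}$. Using \eqref{eq:norm} and
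summing over $C$, then $B$, then $A$, we obtain (1).

For (2) it remains to treat $A=0$. Then $p=(Bx+C)/y$ and
\[
\varphi_{a,j}(Q)=y^{-j}e(-B^2\bar\tau/M)\,\Phi_B(p),\qquad
\Phi_B(p)=t^{j+1-a}(p-iB)^j\,\partial_p^a e^{-tp^2}.
\]
By \eqref{eq:chi0} and Poisson summation, each sum over $C$ which occurs is
\[
\sum_{C\in\Z}\kro{C}\Phi_B\Big(\frac{Bx+C}y\Big)
=\frac y{|\Delta|}\sum_{n\in\Z}G(n)\,e\Big(\frac{nBx}{|\Delta|}\Big)\,
\widehat\Phi_B\Big(\frac{ny}{|\Delta|}\Big).
\]
The Fourier transform $\widehat\Phi_B(\eta)$ is $e^{-\pi^2\eta^2/t}$ times a
polynomial in $\eta$, $B$ and $t^{\pm1/2}$. The sum over $B$ is controlled by
$|e(-B^2\bar\tau/M)|=e^{-tB^2/2}$. So the terms with $n\neq0$ go into the error,
and those with $n=0$ give $y^{1-j}\vartheta_{a,j}(\tau)$. Differentiation in
$\tau$ changes only the polynomial factors. Finally, $G(0)=0$ if $\Delta\neq1$,
and $\widehat\Phi_B(0)=0$ if $a>j$, by integration by parts.
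\end{proof}

\section{The theta lift}\label{sec:lift}

Let $f$ and $g$ be as in Theorem \ref{thm:main}, so that $Lf=y^{2k+2}\bar g$. We
take
\[
a=2k+2\quad\text{for even $k$},\qquad a=1\quad\text{for odd $k$}.
\]
Then the last term of \eqref{eq:key} vanishes, $a-k$ is even, and
$\kappa=a-k-1/2$ is the weight in the theorem. We define
\[
I(\tau)=\lim_{T\to\infty}\int_{Y_T}f(z)\,\Theta_{a,k}(\tau,z)\,d\mu .
\]

\begin{proposition}\label{prop:lift}
The function $I$ is smooth, has weight $\kappa$ for $\widetilde\rho$, and is
$O(e^{cv})$ as $v\to\infty$. It satisfies
\begin{equation}\label{eq:LI}
L_\tau I=-\frac M{4\pi}\int_Yy^{2k+2}\,\bar g\;\Theta_{a-1,k+1}\,d\mu .
\end{equation}
If $D$ is not a square, the Fourier term of $I$ belonging to $e(-Du/M)\e_h$ is
\begin{equation}\label{eq:term}
\int_Yf\sum_{Q\in\cQ_D}\chi_h(Q)\,\varphi_{a,k}(Q)\,d\mu .
\end{equation}
This converges absolutely and is $O(v^c)$ as $v\to\infty$.
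\end{proposition}

\begin{proof}
We have $f|W_\nu=O(e^{cy})$, and the constant term $\int_0^1f|W_\nu\,dx$ does
not depend on $y$. We insert Lemma \ref{lem:growth}(2) at each cusp and
integrate over $x$ first. The main term gives a multiple of
$\vartheta_{a,k}(\tau)\int_1^Ty^{-1-k}dy$. This is zero for even $k$ and
converges for odd $k$. The error gives
\[
O\Big(v^c\int_1^\infty e^{cy-\epsilon y^2/v}\,dy\Big),
\]
which grows at most exponentially in $v$. So the limit exists locally uniformly
with all $\tau$-derivatives, and the first assertion follows.

By \eqref{eq:key} we have
\[
\frac{4\pi}Mf\,L_\tau\Theta_{a,k}
=L(f\,\Theta_{a-1,k+1})-(Lf)\,\Theta_{a-1,k+1}.
\]
We integrate over $Y_T$ and apply \eqref{eq:exact} and Stokes' theorem to the
first term on the right. Up to $o(1)$ and a permutation of the components, each
cusp contributes $T^{-k}\vartheta_{a-1,k+1}(\tau)$ times the constant term of
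$f$. This tends to $0$ if $k>0$. If $k=0$ it is zero, because $\Delta\neq1$ or
the constant terms vanish. This proves \eqref{eq:LI}.

If $D$ is not a square, then every form in $\cQ_D$ has $A\neq0$. Since the
$W_\nu$ preserve $\cQ_D$, the remaining assertions follow from Lemma
\ref{lem:growth}(1).
\end{proof}

For $D>0$ let $c_Q$ be the geodesic $p_Q=0$, oriented so that $dz/Q(z)>0$, and
put
\[
\beta(D,h)=\sum_{Q\in\G\backslash\cQ_D}\chi_h(Q)
\int_{\G_Q\backslash c_Q}g(z)Q(z)^k\,dz .
\]

\begin{theorem}\label{thm:harm}
For even $k$ the lift $I$ is weakly holomorphic. For odd $k$ it lies in
$H^+_{\kappa,\widetilde\rho}$, and $\xi_\kappa I$ is a nonzero constant times
the Shintani lift $\sum_h\sum_{D>0}\beta(D,h)\,e(D\tau/M)\,\e_h$.
\end{theorem}

\begin{proof}
Let $k$ be even. Then $\Theta_{a-1,k+1}=-R\Theta_{a-2,k}$ by Proposition
\ref{prop:diff}, and $R(y^{2k+2}\bar g)=0$. We integrate by parts in
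\eqref{eq:LI}. There are no boundary terms since $g$ is a cusp form, and so
$L_\tau I=0$.

Let $k$ be odd. We conjugate \eqref{eq:LI} and unfold, as Lemma
\ref{lem:growth}(1) permits. Up to a nonzero constant, $\xi_\kappa I$ equals
\[
\sum_h\sum_{0\neq Q\in\G\backslash\cQ}\chi_h(Q)\,e(D\tau/M)\,\e_h\;
\sqrt{t/\pi}\int_{\G_Q\backslash\h}g(z)Q(z)^{k+1}e^{-tp^2}d\mu .
\]
By \eqref{eq:rules} and \eqref{eq:exact} we have $Q(z)\,d\mu=dp\wedge dz$. So we
first integrate the holomorphic form $gQ^kdz$ along the level curves of $p$,
oriented by $dz/Q(z)>0$.

For $D<0$ these curves are circles, and for $D=0$ they are closed horocycles
around a cusp. In both cases we get $0$. For $D>0$ they join the two roots of
$Q$. Either they are closed modulo $\G_Q$, or they end in cusps, where $g$
decays exponentially. By Cauchy's theorem the integral is then the same for all
$p\in\R$. As $\sqrt{t/\pi}\int_\R e^{-tp^2}dp=1$, we obtain the stated series.
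In particular $\xi_\kappa I$ is a cusp form, and (B) applies.
\end{proof}

\begin{theorem}\label{thm:L}
For odd $k$ the lift $I$ is weakly holomorphic if and only if \eqref{eq:crit}
holds.
\end{theorem}

\begin{proof}
If $D>0$ is not a square, then \eqref{eq:term} grows only polynomially in $v$.
So $e(-D\tau/M)$ does not occur in the holomorphic part of $I$. By
\eqref{eq:pair}, $\|\xi_\kappa I\|^2$ is therefore a linear combination of the
numbers $\beta(n^2,h)$ with $n\geq1$. Hence $\xi_\kappa I=0$ if and only if all
these numbers vanish.

For $Q\in\cQ_{n^2}$ the geodesic $c_Q$ ends in a cusp, which $\G$ moves to
exactly one $W_\nu\infty$. Then $Q\circ W_\nu=[0,n,C]$, with $C$ unique modulo
$n$. So by \eqref{eq:AL},
\[
\beta(n^2,h)=i^{k+1}n^k\sum_{\nu\mid N}\ \sum_{C\bmod n}\chi_{w_\nu h}([0,n,C])
\int_0^\infty(g|W_\nu)\Big(-\frac Cn+iy\Big)\,y^k\,dy .
\]
By \eqref{eq:chi0} this is zero unless $n=|\Delta|m$ with $m\geq1$. In that case
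every cusp form $g$ satisfies
\[
\sum_{C\bmod n}\kro{C}g\Big(-\frac Cn+iy\Big)
=m\,G(-1)\sum_{l\geq1}\kro{l}b_g(ml)\,e^{-2\pi mly}.
\]
The Mellin transform of the left side is entire. It continues the Dirichlet
series defining $\cL_m$, and we find
\[
\beta(\Delta^2m^2,h)=k!\Big(\frac i{2\pi}\Big)^{k+1}|\Delta|^k\,G(-1)
\sum_{\substack{\nu\mid N\\ w_\nu h\equiv\sgn(\Delta)rm\ (2N)}}\cL_m(g|W_\nu).
\]
Now $w_\nu$ fixes $rm$ modulo $2N$ exactly when $\nu\mid rm$, that is, when
$\nu\mid(N,\Delta m)$. So the last sum is empty or runs over a coset of this
subgroup, and every coset occurs for some $h$. These are the sums in
\eqref{eq:crit}.
\end{proof}

It remains to find the coefficients of positive index.

\begin{theorem}\label{thm:coeff}
For $d>0$ the $(d,h)$-th coefficient of $I$ is
\[
4\pi\,(4|\Delta|d)^{(a-k-2)/2}\;\mt_{\Delta,r}(f;d,h).
\]
\end{theorem}

\begin{proof}
Put $D=-d|\Delta|=-\delta^2$ with $\delta>0$. By Theorem \ref{thm:harm}, the
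term \eqref{eq:term} is $e(d\tau/4N)$ times the coefficient we want. After
unfolding, this coefficient is
\[
\sum_{Q\in\G\backslash\cQ_D}\frac{\chi_h(Q)}{|\overline\G_Q|}\,J_Q(t),\qquad
J_Q(t)=t^{k+1-a}\int_\h f\,\omega^kE^{(a)}\,d\mu ,
\]
for every $t>0$. The sum is finite, so it suffices to show that
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}J_Q(t)=4\pi\,(2\delta)^{a-k-2}\,\partial f(\alpha_Q).
\end{equation}
Since $a-k$ is even, $J_{-Q}=J_Q$, and we may take $Q$ positive definite. In
geodesic polar coordinates $(\sigma,\theta)$ around $\alpha_Q$ we then have
$p=\delta\cosh\sigma$ and $d\mu=\delta^{-1}dp\,d\theta$. Put
\[
U(p)=\frac1\delta\int_0^{2\pi}f\,\omega^k\,d\theta,\qquad
V(p)=\frac1\delta\int_0^{2\pi}\partial f\,d\theta
\]
for $p\geq\delta$, and $U=V=0$ for $p<\delta$.

For $\psi\in C_c^\infty(\R)$, \eqref{eq:rules} gives
$\omega^k\psi^{(k)}(p)=(-R)^k\psi(p)$. Integrating by parts $k$ times on $\h$,
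we obtain $\int U\psi^{(k)}dp=\int V\psi\,dp$. Thus $(-1)^kU$ is the $k$-fold
integral of $V$ starting at $\delta$, and therefore
\begin{equation}\label{eq:U}
\lim_{p\downarrow\delta}\frac{U(p)}{(p^2-\delta^2)^k}
=\frac{V(\delta)}{k!\,(-2\delta)^k},\qquad
V(\delta)=\frac{2\pi}\delta\,\partial f(\alpha_Q).
\end{equation}

Write $t^{-a}E^{(a)}=P(p,1/t)E$, where $P$ is a polynomial with
$P(p,0)=(-2p)^a$. The substitution $s=t(p^2-\delta^2)$ gives
\[
J_Q(t)=\int_0^\infty\frac{U(p)}{(p^2-\delta^2)^k}\,\frac{P(p,1/t)}{2p}\,
s^ke^{-s}\,ds,\qquad p=\sqrt{\delta^2+s/t}.
\]
The $\G$-invariant function $y^{-k}|f|$ is $O(e^{c(y+1/y)})$ on $\h$. Also
$y+1/y\ll_Q p$ and $y|\omega|\leq p$, so $U(p)=O(e^{cp})$. Together with
\eqref{eq:U}, this shows that the integrand is $O(s^ke^{c\sqrt s-s})$ uniformly
for $t\geq1$. By dominated convergence $J_Q(t)$ tends to
$V(\delta)(-2\delta)^{a-k}/(2\delta)$, which is \eqref{eq:limit}.
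\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The exponent $(a-k-2)/2$ is $k/2$ for even $k$ and $-(k+1)/2$ for odd $k$. So by
Theorems \ref{thm:harm} and \ref{thm:coeff}, a nonzero constant multiple of $I$
has the properties in (1) or (2). Theorem \ref{thm:L} gives the criterion
\eqref{eq:crit}, which is trivially satisfied if $g=0$.

Let $g$ be a newform, which we may assume normalized. With the M\"obius function
$\mu$, the Hecke relations read
\[
b_g(mn)=\sum_{j\mid(m,n),\ (j,N)=1}\mu(j)\,j^{2k+1}\,b_g(m/j)\,b_g(n/j),
\]
and they give
\begin{equation}\label{eq:hecke}
\cL_m(g)=\cL_1(g)\sum_{j\mid m,\ (j,N)=1}\mu(j)\kro{j}j^k\,b_g(m/j).
\end{equation}
The sum in \eqref{eq:crit} equals
$\varepsilon_\nu\,\cL_m(g)\prod_{\ell\mid(N,\Delta m)}(1+\varepsilon_\ell)$. By
\eqref{eq:hecke} it is a multiple of its value at $m=\nu=1$. This proves (3).
\end{proof}

\section{Examples}\label{sec:ex}

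We show that \eqref{eq:crit} cannot be replaced by $L(g,\Delta,k+1)=0$ in
general. Every cusp form $g$ of weight $2k+2$ is $\xi_{-2k}f$ for some
$f\in H^+_{-2k}(N)$ \cite[Theorem 3.7]{BF1}, so we only specify $g$.

The examples do not depend on our construction of $\Lambda$, because a form
$F\in H^+_{1/2-k,\widetilde\rho}$ is determined by its coefficients of positive
index. Indeed, suppose these vanish. The holomorphic part is then a finite sum,
and the other coefficients are polynomially bounded, so $F=O(v^{-c})$ as
$v\to0$. By modularity $F$ grows polynomially as $v\to\infty$, so $c^+(d,h)=0$
for $d<0$. Then $\xi_{1/2-k}F=0$ by \eqref{eq:pair}. Hence $F$ is constant, and
so zero.

\subsection{The $L$-value vanishes, but $\Lambda$ is not weakly holomorphic}
Take $N=\Delta=1$ and $k=11$. The two normalized eigenforms $g_\pm$ of weight
$24$ have $b_{g_\pm}(2)=540\pm12\sqrt{144169}$. Splitting the Mellin integral at
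$y=1$ gives
\[
\cL_1(g_\pm)=2\sum_{n\geq1}\frac{b_{g_\pm}(n)}{n^{12}}\,\gamma_n,\qquad
\gamma_n=e^{-2\pi n}\sum_{j=0}^{11}\frac{(2\pi n)^j}{j!}.
\]
Here $\gamma_1>0.97$ and $\sum_{n\geq2}\gamma_n<0.44$, while
$|b_{g_\pm}(n)|\leq2n^{12}$ by Deligne's bound. So $\cL_1(g_\pm)>0$. The form
$g=g_+/\cL_1(g_+)-g_-/\cL_1(g_-)$ has $L(g,1,12)=0$. But
$\cL_2(g)=24\sqrt{144169}$ by \eqref{eq:hecke}, so \eqref{eq:crit} fails.

\subsection{The form $\Lambda$ is weakly holomorphic, but the $L$-value is nonzero}
Take $N=\Delta=r=5$ and $k=5$, and let $g(z)=\eta(z)^{24}-5^6\eta(5z)^{24}$.
Then $g|W_5=-g$, so every sum in \eqref{eq:crit} vanishes. On the other hand
$L(g,5,6)=L(\eta^{24},5,6)$. By \cite[Theorem 1]{KZ} this is a nonzero multiple
of the square of the fifth coefficient of the corresponding form
$q-56q^4+120q^5-\cdots$ of weight $13/2$. Hence $L(g,5,6)\neq0$.

\end{document}
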